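\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbf P}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\br}{\mathbf r}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Finite noncommutative spreadability]{Finite de Finetti theorems for monotone independence and boolean independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

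\begin{abstract}
We prove a finite version, with the optimal rate, of Liu's extended de Finetti theorem for monotone independence. For every monotonically spreadable sequence of $n$ selfadjoint contractions there is an infinite sequence, identically distributed and monotonically independent over its tail algebra, which reproduces all mixed moments of degree at most $n/40$ within $C/n$. The constant $C$ is absolute, so the error does not grow with the degree. The rate cannot be improved in degree $2$, and no approximation is possible in degree $2n-2$. Liu's theorem follows by letting $n$ tend to infinity. We also show that its conditional expectation need not extend to the whole algebra. For boolean spreadable sequences we obtain the rate $C/n$ for moments of every degree in at most $n/3$ variables.
\end{abstract}
\maketitle

\section{Introduction}

A sequence of random variables is spreadable if its subsequences of equal length have the same joint distribution. By the theorem of Ryll-Nardzewski \cite{RN}, an infinite spreadable sequence of classical random variables is conditionally independent and identically distributed. This fails for finite sequences, even exchangeable ones, and one asks instead for an approximation. Diaconis and Freedman \cite{DF} showed that $k$ terms of an exchangeable sequence of length $n$ are within $k(k-1)/n$ of a mixture of product measures in total variation. For products of bounded functions, Bobkov \cite{Bo} improved the error to $Ck/n$. Finite spreadable sequences need not be exchangeable \cite{Ka}, and for them there is no group over which to average.

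In noncommutative probability, spreadability was studied by K\"ostler \cite{Ko}, and particular independence relations are singled out by stronger symmetries. K\"ostler and Speicher \cite{KS} characterized freeness over the tail algebra by quantum exchangeability. For quantum exchangeable sequences of length $n$, Curran \cite{Cu1} approximated the moments of degree $L$ within $D_L/n$, where $D_L$ depends on $L$; see also \cite{BCS}. These estimates come from the Haar state of a quantum group. Curran later proved a free Ryll-Nardzewski theorem \cite{Cu2}, and remarked there that finite quantum spreadable sequences are more difficult.

Liu \cite{L1,L2} found the corresponding symmetries for boolean and monotone independence. Given a sequence $(x_i)$, let $\A_k$ be the weak closure of the non-unital algebra generated by $\{x_i: i\ge k\}$, and let $\A_{tail}=\bigcap_k\A_k$. The main theorem of \cite{L2} concerns a bilateral sequence in its GNS representation. Such a sequence is monotonically spreadable if and only if it is identically distributed and monotonically independent with respect to compatible state preserving conditional expectations $E_k:\A_k\to\A_{tail}$. The $E_k$ are limits of shifts, so the proof needs infinitely many variables. The same is true of the recent general theory of Del Vecchio and Rossi \cite{DR}. We know of no earlier approximation theorem for finite monotonically spreadable or boolean spreadable sequences.

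Our purpose is to prove such theorems with the optimal rate. A \emph{word} of length $L$ is an expression
\[
w(x)=f_1(x_{i_1})\cdots f_L(x_{i_L}),
\]
where the $f_l$ are complex Borel functions on $\mathbb R$ with $f_l(0)=0$ and $|f_l|\le1$. Monomials in selfadjoint contractions are examples.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $(x_1,\dots,x_n)$ be a monotonically spreadable sequence of selfadjoint variables in a $W^*$-probability space $(\A,\phi)$. Then there is a $W^*$-probability space $(\M,\psi)$, generated by selfadjoint variables $(y_i)_{i\in\Z}$ with $\|y_i\|\le\max_j\|x_j\|$, such that:
\begin{itemize}
\item[a)] The sequence $(y_i)$ is identically distributed and monotonically independent with respect to a normal $\psi$-preserving conditional expectation from $\M$ onto its unital tail algebra $\M_{tail}+\C1$.
\item[b)] For every word $w$ of length at most $n/40$ with indices in $\{1,\dots,n\}$,
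\[
|\phi(w(x))-\psi(w(y))|\le \frac Cn .
\]
\end{itemize}
\end{theorem}

In contrast with the classical and free estimates above, the bound does not grow with the length of the word. Both the rate and the range of lengths are optimal up to constant factors, as the cases $d=0$ and $d=n-2$ of the next statement show.

\begin{proposition}\label{sharp}
For $0\le d\le n-2$ there are a monotonically spreadable sequence $(x_1,\dots,x_n)$ and a word $w$ of length $2d+2$ such that
\[
|\phi(w(x))-\psi(w(y))|\ge\frac1{n-d-1}
\]
for every infinite spreadable sequence $(y_i)$ of selfadjoint variables. For $d=0$ the sequence $(x_1,\dots,x_n)$ is also boolean spreadable.
\end{proposition}

Letting $n$ tend to infinity, we recover Liu's theorem together with a unilateral form of it.

\begin{corollary}\label{infinite}
Let $I=\mathbb N$ or $\Z$, and let $(x_i)_{i\in I}$ be a uniformly bounded selfadjoint sequence generating a nondegenerate $W^*$-probability space $(\A,\phi)$. The following are equivalent:
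\begin{itemize}
\item[a)] $(x_i)_{i\in I}$ is monotonically spreadable.
\item[b)] $(x_i)_{i\in I}$ has the distribution of $(y_i)_{i\in I}$, for a sequence as in Theorem \ref{main} a).
\end{itemize}
Suppose that these hold and that the shift extends to a normal endomorphism of $\A$. Then the conditional expectation of $\M$ induces compatible normal $\phi$-preserving conditional expectations $E_k:\A_k\to\A_{tail}$, with respect to which $(x_i)_{i\ge k}$ is identically distributed and monotonically independent.
\end{corollary}

For a spreadable bilateral sequence the shift is implemented by a unitary, so the assumptions on the norms and on the shift hold automatically. The idea of treating unilateral sequences in a larger von Neumann algebra is due to Dykema, K\"ostler and Williams \cite{DKW} in the exchangeable case, and is developed for spreadable sequences in \cite{DR}.

In \cite[Section 8.2]{L2} it is left open whether the $E_k$ extend to all of $\A$. They need not.

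\begin{proposition}\label{noext}
There is a monotonically spreadable bilateral sequence, generating a nondegenerate $W^*$-probability space $(\A,\phi)$, for which there is no projection of norm one, normal or not, from $\A$ onto $\A_{tail}$.
\end{proposition}

For boolean spreadability, no restriction on the length of the word is needed.

\begin{theorem}\label{boolean}
There is an absolute constant $C$ with the following property. Let $(x_1,\dots,x_n)$ be a boolean spreadable sequence of selfadjoint variables in $(\A,\phi)$. Then there are selfadjoint variables $(y_i)_{i\in\Z}$ in a $W^*$-probability space $(\M,\psi)$, with $\|y_i\|\le\max_j\|x_j\|$, such that:
\begin{itemize}
\item[a)] The sequence $(y_i)$ is identically distributed and boolean independent with respect to a normal $\psi$-preserving conditional expectation onto a not necessarily unital subalgebra.
\item[b)] $|\phi(w(x))-\psi(w(y))|\le C/n$ for every word $w$, of any length, with at most $n/3$ distinct indices.
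\end{itemize}
\end{theorem}

We have not optimized the numbers $40$ and $3$. We do not determine whether Theorem \ref{main} also holds for arbitrarily long words in few variables.

The proof of Theorem \ref{main} builds the $y_i$ from the GNS space of the $x_i$ and compares the two words one factor at a time. Roughly speaking, the error at each step is at most $C/n$ times the squared norm lost at that step, and these losses have a bounded sum.

Section 2 contains the definitions, the model sequences and the lower bounds. In Section 3 we turn the symmetries into identities for partial shifts. In Section 4 we estimate the effect of moving one index past many others, and in Section 5 we use this to reduce to ordered words. The approximating sequence is constructed in Section 6. The monotone results are proved in Section 7, and the boolean theorem in Section 8.

\section{Preliminaries and examples}

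A $W^*$-probability space is a von Neumann algebra with a normal state, which need not be faithful. It is nondegenerate if its GNS representation is faithful. Inner products are linear in the first variable. The notation $\lesssim$ and $O(\cdot)$ always involves absolute constants.

Let $E$ be a conditional expectation onto $\B$. Let $\B\langle X\rangle_0$ be the span of the monomials $b_0Xb_1\cdots Xb_r$ with $r\ge1$ and $b_l\in\B\cup\{1\}$. A sequence $(x_i)$ is \emph{identically distributed} if $E[p(x_i)]$ does not depend on $i$ for $p\in\B\langle X\rangle_0$. Consider the expressions $E[p_1(x_{i_1})\cdots p_L(x_{i_L})]$ with $p_l\in\B\langle X\rangle_0$ and neighbouring indices distinct. The sequence is \emph{boolean independent} if they equal $E[p_1(x_{i_1})]\cdots E[p_L(x_{i_L})]$. It is \emph{monotonically independent} if any factor whose index exceeds those of its neighbours can be replaced by its expectation.

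\subsection{Distributional symmetries}
The following definition is from \cite[Section 3]{L2}, stated in terms of representations of the universal algebras used there.

\begin{definition}
Let $k<n$. Let $\p$ and $u_{ij}$, for $1\le i\le n$ and $1\le j\le k$, be projections with $u_{ij}u_{i'j'}=0$ whenever $j<j'$ and $i\ge i'$. Put $P_j=\sum_iu_{ij}$. The family is \emph{boolean} if $P_j\p=\p$ for all $j$. It is \emph{monotone} if the $P_j$ are projections and $\p=P_1\le\dots\le P_k$. A sequence $(x_1,\dots,x_n)$ is \emph{monotonically (boolean) spreadable} if
\begin{equation}\label{inv}
\phi(x_{j_1}\cdots x_{j_L})\p=\sum_{i_1,\dots,i_L}\phi(x_{i_1}\cdots x_{i_L})\,\p u_{i_1j_1}\cdots u_{i_Lj_L}\p
\end{equation}
for all $k<n$, all monotone (boolean) families and all $j_1,\dots,j_L\le k$. An infinite sequence has the property if all its finite subsequences do.
\end{definition}

Two index sequences of the same length are \emph{monotonically equivalent} if, on every interval of positions, they attain their minima at the same positions. By \cite[Lemma 5.15]{L2} this is Liu's relation $\sim_m$. We use two facts from that paper.
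\begin{itemize}
\item[(L1)] If $\phi(x_{i_1}\cdots x_{i_L})$ depends only on the equivalence class of the indices, the sequence is monotonically spreadable \cite[Proposition 5.13 and the proof of Proposition 6.2]{L2}.
\item[(L2)] A sequence which is identically distributed and monotonically independent with respect to a state preserving conditional expectation is monotonically spreadable \cite[Proposition 5.17]{L2}.
\end{itemize}

\subsection{Standard sequences}
We use the familiar tensor realization of monotone independence (see \cite{Fr}), with an extra coefficient space. Let $K$ be a Hilbert space with a unit vector $\zeta$. Let $e_0,e_1,\dots$ be the standard basis of $\C^\nu$, and put
\[
\mathcal F=K\otimes\bigotimes_{i\in\Z}(\C^\nu,e_0),\qquad \Omega=\bigotimes_{i\in\Z}e_0 .
\]
For $a\in B(K\otimes\C^\nu)$, let $a^{(i)}$ act as $a$ on $K$ and site $i$, as the identity on the sites below $i$, and as the projection onto $e_0$ on each site above $i$. Identify $B(K)$ with $B(K)\otimes1$. Let $E:B(\mathcal F)\to B(K)$ be the slice map given by $\Omega$. It is a normal conditional expectation which preserves the vector state $\psi$ of $\zeta\otimes\Omega$.

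For selfadjoint $y\in B(K\otimes\C^\nu)$, we call $y_i=y^{(i)}$ the \emph{standard sequence} of $(K,y,\zeta)$, and we write $\M=\{y_i:i\in\Z\}''$.

\begin{lemma}\label{standard}
A standard sequence is identically distributed and monotonically independent over $B(K)$, and it satisfies Theorem \ref{main} a). If $\alpha$ is the shift of the sites, then $\alpha^l(a)\to E[a]$ weakly as $l\to\infty$, for every $a\in\M_k$.
\end{lemma}

\begin{proof}
For $p\in B(K)\langle X\rangle_0$ we have $p(y_i)=p(y)^{(i)}$, whose expectation does not depend on $i$. The projections $\Pi_i=1^{(i)}$ increase, commute with $B(K)$ and fix $K\otimes\Omega$. They satisfy
\[
a^{(i)}=\Pi_ia^{(i)}\Pi_i,\qquad \Pi_{i-1}a^{(i)}\Pi_{i-1}=E[a^{(i)}]\Pi_{i-1}.
\]
This gives monotone independence.

Let $a\in\M_k$. Then $\alpha^l(a)$ and $E[a]$ have the same matrix coefficients between tensors equal to $e_0$ at all sites $i\ge k+l$. This proves the convergence and shows that $E[\M_k]\subset\M_{tail}$. Conversely, an element of $\M_{tail}$ acts trivially on every site, so it lies in $B(K)$. By normality, $E$ maps $\M$ onto $\M_{tail}+\C1$.
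\end{proof}

\subsection{Finite sequences which cannot be extended}

\begin{proof}[Proof of Proposition \ref{sharp}]
Choose unit vectors $v_{d+1},\dots,v_n$ with pairwise inner products $c=-1/(n-d-1)$. Take orthonormal vectors $e_A$ for the sets $A\subset\{1,\dots,n\}$ with $|A|\le d$. In an orthogonal summand, put $e_{A\cup\{i\}}=e_A\otimes v_i$ for $|A|=d$ and $i>\max A$, where $\max\emptyset=0$. Let $\phi$ be the vector state of $e_\emptyset$, and let
\[
x_i=\sum_{|A|\le d,\ \max A<i}\big(|e_{A\cup\{i\}}\rangle\langle e_A|+|e_A\rangle\langle e_{A\cup\{i\}}|\big).
\]
The vectors in this sum are orthonormal, so $\|x_i\|=1$.

If $|B|\le d$, then $x_ie_B$ is $e_{B\cup\{i\}}$, $e_{B\setminus\{i\}}$ or $0$, according as $i$ is greater than, equal to or less than $\max B$. Also $x_i(e_A\otimes v_j)$ is $\ip{v_j}{v_i}e_A$ if $i>\max A$, and $0$ otherwise. Thus a moment is computed from right to left by comparing the current index with elements $j$ of the current set. All indices read since such a $j$ was inserted exceed $j$. Each comparison is therefore determined by the positions of the minimum on an interval, and (L1) applies.

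For $w(x)=x_1\cdots x_d\,x_{d+1}x_{d+2}\,x_d\cdots x_1$ we get $\phi(w(x))=c$. Regard $w$ as a word with all $f_l(t)=t1_{[-1,1]}(t)$, and apply this cutoff to the $y_i$. In the GNS space of $\psi$, the infinitely many vectors given by $y_iy_d\cdots y_1$, $i>d$, have equal norms. Their pairwise inner products have real part $\re\psi(w(y))$, so this number is nonnegative. This proves the bound.

For $d=0$, the odd moments vanish and the even ones are $\prod_l\ip{v_{i_{2l-1}}}{v_{i_{2l}}}$. For a boolean family, $\sum_{i,i'}\ip{v_i}{v_{i'}}u_{ij}u_{i'j'}\p=\ip{v_j}{v_{j'}}\p$, which gives \eqref{inv}.
\end{proof}

\section{Partial shifts of finite sequences}

We work in the GNS space $(H,\xi)$ of $(x_1,\dots,x_n)$ and write $w$ for $w(x)$. Let $H_r$ be the closed span of $\xi$ and the vectors $w\xi$ with indices at most $r$. Put
\[
Q_j=1_{\mathbb R\setminus\{0\}}(x_j),\qquad R_j=Q_jH .
\]
For $1\le s\le n$, let $\delta_s(i)=i$ if $i<s$ and $\delta_s(i)=i+1$ if $i\ge s$. These partial shifts act on words with indices at most $n-1$. Their use for spreadable sequences goes back to \cite{Ko,EGK}.

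\begin{lemma}\label{key}
Let $(x_1,\dots,x_n)$ be monotonically or boolean spreadable. Then $w\xi\mapsto\delta_s(w)\xi$ defines an isometry $\delta_s:H_{n-1}\to H$. For $s<n$ we have $\delta_s=\delta_{s+1}$ on $Q_iH_{n-1}$ whenever $i<s$. In the boolean case this holds for all $i\ne s$, $i<n$.
\end{lemma}

\begin{proof}
Take $k=n-1$ and $t\in[0,1]$. On $\C^2$, let $P$ be the projection onto $(\sqrt{1-t},\sqrt t)$, and let $u_{ss}$ and $u_{s+1,s}$ be the two coordinate projections. Put $u_{jj}=P$ for $j<s$. For $j>s$, put $u_{j+1,j}=1$ in the monotone case and $u_{j+1,j}=P$ in the boolean case. All other entries are zero. This is a family of the required type, with $\p=P$ in the boolean case.

Call a \emph{run} of a monomial $w$ a maximal interval of indices $\ge s$ in the monotone case, and of indices equal to $s$ in the boolean case. Let $w^\omega$ be the random monomial obtained by applying, independently to each run, $\delta_s$ with probability $t$ and $\delta_{s+1}$ otherwise. Compressing \eqref{inv} by $P$ gives $\phi(w)=\mathbb E\,\phi(w^\omega)$. The values $t=0,1$ show that the partial shifts are isometries.

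Now take $t=1/2$, and let $w$ begin with an index outside the runs. We show by induction on the length that $w^\omega\xi$ is constant. Write $w=x_iw'w''$, where $w'$ is a run or empty, and $w''$ is empty or begins outside the runs. By induction, $w^\omega\xi$ takes the values $\delta_s(w)\xi$ and $\delta_{s+1}(w)\xi$ with equal probabilities. Both have norm $\|w\xi\|$. No run of $w^*w$ crosses its midpoint, so
\[
\|\mathbb E\,w^\omega\xi\|^2=\mathbb E\,\phi((w^*w)^\omega)=\|w\xi\|^2 .
\]
By strict convexity the two values coincide.
\end{proof}

Since $\delta_n$ is the identity, the lemma gives
\begin{equation}\label{rel}
\delta_sf(x_i)=f(x_{\delta_s(i)})\delta_s,\qquad
\delta_sQ_i=Q_i\delta_s=Q_i\quad(i<s).
\end{equation}
We also have $\delta_s\delta_j=\delta_{j+1}\delta_s$ for $s\le j$.

From now on,
\[
m=\lfloor n/40\rfloor,\qquad\ep=1/m .
\]
We assume that $m$ exceeds a large absolute constant. Otherwise Theorems \ref{main} and \ref{boolean} hold with $y_i=0$. The operations below are defined as long as no index exceeds $n$. Hypotheses of the form $v\in R_j\cap H_r$, in which $j\le r$ is understood, serve to guarantee this.

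Given $j$ and $v\in R_j$, put $v_a=\delta_j^{a-j}v\in R_a$ for $a\ge j$. By \eqref{rel}, $\delta_sv_a=v_{\delta_s(a)}$ for $s\ge j$, and $Q_iv_a$ does not depend on $a>i$. Since the partial shifts are isometries, we obtain the following rule.

\smallskip
\noindent\emph{Order principle.} Let $u,v\in R_j$, and let $X,X'$ be products of projections $Q_b$ with $b\ge j$. Then $\ip{Xu_a}{X'v_c}$ depends only on the relative order of $a$, $c$ and the indices in $X$ and $X'$.
\smallskip

For $v\in R_j$ define
\[
Vv=v_{j+1},\qquad Wv=Q_{j+1}v,\qquad Sv=Q_jv_{j+1},\qquad Nv=Wv-VSv .
\]
We regard $Sv$ as a vector of $R_j$ and the other three as vectors of $R_{j+1}$. The adjoint $W^*:R_{j+1}\to R_j$ is the restriction of $Q_j$, so $S=W^*V$. We write $f$ for $f(x_j)$ acting on $R_j$. All these operations commute with $\delta_s$ for $s\le j$. Moreover,
\begin{equation}\label{Q}
Q_cv_a=(Sv)_c\quad(j\le c<a),\qquad Q_cv=(Wv)_c\quad(c>j).
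\end{equation}
Hence $\ip{u_a}{v_c}$ equals $\ip u{Sv}$ for $a<c$ and $\ip{Su}v$ for $a>c$. The effect of exchanging the two indices is measured by the skew-hermitian form
\[
\Gamma(u,v)=\ip u{Sv}-\ip{Su}v=\ip{Nu}{Vv}.
\]
Finally, we use the seminorms
\begin{align*}
\sigma(v)&=\|v-Vv\|,&\hat\sigma(v)&=\sigma(v)+\sqrt\ep\,\|v\|,\\
\tau(v)&=\|v-Wv\|,&\hat\tau(v)&=\tau(v)+\sqrt\ep\,\|v\|.
\end{align*}
They are invariant under all partial shifts.

\begin{lemma}\label{avg}
Let $e_a,e'_a$, $1\le a\le4m$, be vectors such that $\ip{e_a}{e_c}$, $\ip{e_a}{e'_c}$ and $\ip{e'_a}{e'_c}$ depend only on the sign of $a-c$. Put $D=\|e_1-e_2\|$ and $D'=\|e_1'-e_2'\|$. Let $\bar e_1,\dots,\bar e_4$ and $\bar e'_1,\dots,\bar e'_4$ be the averages over the four consecutive intervals of length $m$. Then:
\begin{itemize}
\item[(i)] $\|\bar e_1\|^2=\re\ip{e_1}{e_2}+\ep D^2/2$, and $\|\bar e_p-\bar e_q\|^2=\ep D^2$ for $p\ne q$.
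\item[(ii)] $|\ip{e_1}{e_2'}-\ip{e_2}{e_1'}|\le\ep DD'$.
\item[(iii)] $|\ip{\bar e_1}{\bar e_1'}-\ip{e_1}{e_2'}|\le\ep DD'$.
\end{itemize}
\end{lemma}

\begin{proof}
Expanding the averages gives
\begin{gather*}
2\ip{\bar e_1}{\bar e'_1}=\ip{e_1}{e_2'}+\ip{e_2}{e_1'}+\ep\ip{e_1-e_2}{e_1'-e_2'},\\
\ip{\bar e_1-\bar e_3}{\bar e'_2-\bar e'_4}=\ip{e_1}{e_2'}-\ip{e_2}{e_1'}.
\end{gather*}
The first identity with $e'=e$ gives (i). The second then gives (ii), and (iii) follows from (ii) and the first identity.
\end{proof}

For $v\in R_j$ and $b=j+m$, define
\[
\bar Nv=\ep\sum_{a=j}^{b-1}Q_bv_a-(Sv)_b\in R_b .
\]

\begin{lemma}\label{basic}
Let $u,v\in R_j\cap H_{35m}$. Then:
\begin{itemize}
\item[(a)] $|\Gamma(u,v)|\le\ep\sigma(u)\sigma(v)$.
\item[(b)] $\sigma(v)^2\le4(\|v\|^2-\|Q_iv\|^2)$ for $i<j$, and $\sigma(v)^2\le4(\|v\|^2-\|Sv\|^2)$.
\item[(c)] $\tau(v)\le\sigma(v)$ and $\sigma(Wv)\le2\tau(v)$.
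\item[(d)] $\|\bar Nv\|\le\sqrt\ep\,\sigma(v)$ and $\sigma(Sv)\le2\tau(v)+2\sqrt\ep\,\sigma(v)$.
\item[(e)] $\|(1-S)v\|^2\le(1+4\ep)\|v\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Lemma \ref{avg}(ii). For (b), use $v-Vv=(1-Q_i)v-(1-Q_i)Vv$, and then apply the result to $Vv$ with $i=j$. For (c), note that $Vv\in R_{j+1}$ and that $Wv-VWv=(1-Q_{j+2})v-(1-Q_{j+1})v$.

Let $\bar v$ be the average of $v_a$ over $b<a\le b+m$, where $b=j+m$. Then $(Sv)_b=Q_b\bar v$, so Lemma \ref{avg}(i) bounds $\bar Nv$. Since $\sigma(Q_bv_a)\le2\tau(v)$ for $a<b$, the rest of (d) follows. Finally,
\[
\|Sv\|^2\le\|\bar v\|^2=\re\ip{Sv}v+\ep\sigma(v)^2/2,
\]
which gives (e).
\end{proof}

\section{Changing the order of indices}

By Lemma \ref{basic}(a), moving an index past one other index costs $O(\ep)$. We now show that moving it past all the larger indices of a word still costs $O(\ep)$, provided that the word begins with one of them. A vector of $H_r$ \emph{omits} a set of indices if it lies in the closed span of $\xi$ and the vectors $w\xi$ whose indices are at most $r$ and outside that set.

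\begin{proposition}\label{cross}
Let $a<b$, $z\in R_a\cap H_{12m}$ and $v\in R_b\cap H_{12m}$. If $v$ omits $a$, then
\[
|\ip{z-z_{b+1}}v|\lesssim\ep\,\sigma(z)\,\|(1-Q_a)v\|.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction.} After applying $\delta_{a+1}^{2m}$ and renaming $b$, we may assume that $v\in H_{14m}$ omits $a,\dots,a+2m$ and that $b>a+2m$. If $v$ omits $c$ and $c+1$, then $\delta_cv=\delta_{c+2}v$, so $\delta_cQ_cv=Q_{c+1}v$ by \eqref{rel}. With $h=Q_av$, it follows that
\begin{equation}\label{gap}
Q_cv=h_c,\qquad\ip{z_c}v=\ip zh
\end{equation}
for all $c$ in the omitted interval. Therefore
\[
\ip{z-z_{b+1}}v=\ip{z_{a+1}-z_{b+1}}{v-Q_bh}+\Gamma(Vz,Wh).
\]
We have $\tau(h)=\|(1-Q_b)h\|\le\|v-h\|$, so the last term has the required size by Lemma \ref{basic}(a),(c). The vector $v-Q_bh\in R_b$ has norm at most $\|v-h\|$ and omits $a+1,\dots,a+2m$.

Renaming again, we are left with a unit vector $v\in R_b\cap H_{14m}$ which omits $a,\dots,a+2m-1$, where $b\ge a+2m$. It suffices to show that
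\[
\Lambda(z):=\ip{z-z_{b+1}}v=O(\ep\sigma(z))\qquad\text{for all }z\in R_a\cap H_{15m}.
\]
We again write $h=Q_av$, so that \eqref{gap} holds.

\emph{Step 2: a first estimate.} Put $t=\lfloor m/32\rfloor$, $c_i=a+m+i$ and $T=1-S$. For $0\le r\le t$ define
\[
\Theta_r=(1-Q_{c_r})\cdots(1-Q_{c_1}),\qquad g^{(r)}=\sum_{i=0}^{r-1}T^ih,
\]
and let $\mu=\max_{r\le t}\|g^{(r)}\|$. Let $z^\flat$ be the average of $z_c$ over $a\le c<a+m$ minus its average over $b<c\le b+m$. Then $\Lambda(z)=\ip{z^\flat}v$ and $\|z^\flat\|=\sqrt\ep\,\sigma(z)$.

By the order principle, for $r<t$,
\[
\|Q_b\Theta_rz^\flat\|^2=\|Q_{c_{r+1}}\Theta_rz^\flat\|^2=\|\Theta_rz^\flat\|^2-\|\Theta_{r+1}z^\flat\|^2 .
\]
Hence some $r<t$ satisfies $|\ip{\Theta_rz^\flat}v|\le\sqrt{\ep/t}\,\sigma(z)$.

Apply the factors of $\Theta_r^*$ to $v$ one at a time. Using \eqref{Q}, \eqref{gap} and $h-Sg^{(i)}=T^ih$, we get
\[
\Theta_r^*v=v-\sum_{i=1}^r(T^{r-i}h)_{c_i}.
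\]
Also $\ip{z^\flat}{u_{c_i}}=\Gamma(z,u)$ for $u\in R_a$. Thus $\Lambda(z)=\ip{\Theta_rz^\flat}v+\Gamma(z,g^{(r)})$, and so
\begin{equation}\label{first}
|\Lambda(z)|\le\big(\sqrt{\ep/t}+2\ep\mu\big)\sigma(z)\qquad(z\in R_a\cap H_{15m}).
\end{equation}

\emph{Step 3: $\mu\le8$.} Choose $r\le t$ such that $u=g^{(r)}$ has norm $\mu$, and put $z'=\sum_{i<r}T^iu\in R_a\cap H_{15m}$. By Lemma \ref{basic}(e), $\|T^iu\|\le2\mu$ for $i\le t$. Hence $\sigma(z')\le4t\mu$ and $\|Sz'\|=\|u-T^ru\|\le3\mu$. Since $g^{(i)}=h+Tg^{(i-1)}$, moving $T$ across the inner product $r$ times gives
\[
\mu^2=\ip u{g^{(r)}}=\ip{z'}h-\sum_{i<r}\Gamma(T^iu,g^{(r-1-i)}).
\]
Here $\ip{z'}h=\Lambda(z')+\ip{(Sz')_b}v$. By \eqref{first} and Lemma \ref{basic}(a),
\[
\mu^2\le4t\mu\big(\sqrt{\ep/t}+2\ep\mu\big)+3\mu+8\ep t\mu^2\le4\mu+\mu^2/2 .
\]
So $\mu\le8$, and \eqref{first} completes the proof.
\end{proof}

As a consequence, one factor $\sigma$ in Lemma \ref{basic}(a) can be replaced by $\hat\tau$.

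\begin{corollary}\label{better}
For $u,v\in R_j\cap H_{10m}$ we have $|\Gamma(u,v)|\lesssim\ep\,\sigma(u)\,\hat\tau(v)$.
\end{corollary}

\begin{proof}
Let $b=j+m+1$, and let $\bar v$ be the average of $v_c$ over $j<c<b$. Then
\[
\Gamma(u,v)=\ip{u-u_{b+1}}{\bar v},\qquad\bar v=(1-Q_b)\bar v+(Sv)_b+\bar NVv .
\]
The first summand contributes at most $2\ep\sigma(u)\tau(v)$. This follows from the order principle and Lemma \ref{avg}(ii), applied to $e_i=u_{j+2i}$ and $e_i'=(1-Q_{j+2i+1})v_{j+2i}$. The second contributes $\Gamma(u,Sv)$, which is bounded by Lemma \ref{basic}(a),(d). The third omits $j$ and has norm at most $2\sqrt\ep\|v\|$, so Proposition \ref{cross} applies to it.
\end{proof}

\section{Ordered words}

Let $w$ have indices $i_1,\dots,i_L$. Put two positions $p<q$ in the same \emph{block} if $i_p=i_q\le i_l$ for all $p<l<q$. If a block has elements on both sides of a position $q$ outside it, then its index is less than $i_q$. In particular, the blocks form a noncrossing partition.

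We call $w$ \emph{ordered} if the indices of the blocks increase strictly with their first positions. Let $w^\circ$ be the ordered word obtained by giving the index $L+q$ to the block whose first position is $q$. It has the same blocks as $w$.

\begin{proposition}\label{order}
If $L\le m$, then $|\phi(w)-\phi(w^\circ)|\lesssim\ep$.
\end{proposition}

\begin{proof}
By spreadability we may assume that all $i_l\le L$. We change the indices of the blocks one at a time, in decreasing order of their first positions. Put
\[
v^{(q)}=\big(f_1(x_{i_1})\cdots f_{q-1}(x_{i_{q-1}})\big)^*\xi ,
\]
and let $z^{(q)}$ be the product of the factors $q,\dots,L$ of $w^\circ$, applied to $\xi$.

Consider the step for the block with first position $q$ and index $a$. Let $z\in R_a$ be the product of the factors $q,\dots,L$ of the current word, applied to $\xi$. Every other block meeting these positions either surrounds $q$ and has index less than $a$, or already has its new index. By \eqref{rel}, the step therefore replaces $z$ by $z_{L+q}$, and it changes the moment by $\ip{z_{L+q}-z}{v^{(q)}}$. The words defining $z$ and $z^{(q)}$ differ by an increasing relabelling, so $\sigma(z)=\sigma(z^{(q)})$.

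The change is zero if $q=1$ or $i_{q-1}<a$. Otherwise $b=i_{q-1}>a$ and $v^{(q)}\in R_b$, so we may replace $z_{L+q}$ by $z_{b+1}$. The vector $v^{(q)}$ omits $a$. Indeed, if $a$ occurs before position $q$, then $i_p<a$ for some $p$ between its last such occurrence and $q$. In that case $v^{(p+1)}=\delta_av^{(p+1)}$ omits $a$, and the remaining factors do not involve $a$.

Proposition \ref{cross} now bounds the change by a constant times $\ep\,\sigma(z^{(q)})\|(1-Q_a)v^{(q)}\|$. In $w^\circ$ the index at $q-1$ is smaller than the index at $q$. Using Lemma \ref{basic}(b), we get
\begin{align*}
\sigma(z^{(q)})^2&\le4\big(\|z^{(q)}\|^2-\|z^{(q-1)}\|^2\big),\\
\|(1-Q_a)v^{(q)}\|^2&\le\|v^{(q)}\|^2-\|v^{(q+1)}\|^2 .
\end{align*}
Both right hand sides telescope, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Multiplying neighbouring factors with the same index, we assume from now on that neighbouring indices are distinct. We attach to $w$ a string of symbols $f,S,W,W^*$ by recursion. It has the form
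\[
G=F_1SF_2\cdots SF_s,
\]
with one \emph{link} $F_i$ for each block not surrounded by another block, in left to right order. The link of a block $\{p_0<\dots<p_r\}$ is
\[
F=f_{p_0}\,(W^*G_1W)\,f_{p_1}\cdots(W^*G_rW)\,f_{p_r},
\]
where $G_l$ is the string of the subword strictly between $p_{l-1}$ and $p_l$.

The string $G$ has $2L-1$ symbols and depends only on the blocks and the functions. The symbols $W^*$ and $W$ are matched like brackets. Any string with this last property is called \emph{balanced}. A balanced string acts contractively on each $R_j$, where defined, and commutes with $\delta_s$ for $s\le j$.

\begin{lemma}\label{string}
Let $\eta=Q_1\xi$ and $L\le m$. Then $\phi(w^\circ)=\ip{G\eta}\eta$. Moreover, a link $F$ acts on $R_j$ as multiplication by the corresponding ordered word with first index $j$.
\end{lemma}

\begin{proof}
We prove the second claim by induction on the length, together with the formula
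\[
wu=(GWu)_a .
\]
Here $w$ is ordered with first index $a$, and $u\in R_j$ with $j<a$. We also allow $u=\xi$, with $W\xi=\eta$.

The formula for a subword between consecutive positions of a block shows that its compression to $R_j$ is $W^*G_lW$. This gives the claim for links. Next write $w=w_1w'$, where $w_1$ corresponds to $F_1$. If $w'$ is empty, use $Q_au=(Wu)_a$. Otherwise $w'u=(F_2S\cdots SF_sWu)_{a'}$ for some $a'>a$, and applying $Q_a$ inserts the missing $S$ by \eqref{Q}. Taking $u=\xi$ and pairing with $\xi$ gives the first claim.
\end{proof}

In particular, a link has an adjoint $F^*$, given by the adjoint word, and $F^*$ also commutes with $V$. For a string $G$, let $\widetilde G$ be the reversed string, with each $f$ conjugated, $W$ and $W^*$ interchanged, and $S$ unchanged.

\begin{lemma}\label{reverse}
Let $G$ be a balanced string with at most $m$ symbols from $\{S,W,W^*\}$.
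\begin{itemize}
\item[(a)] For $u,v\in R_j\cap H_{10m}$,
\[
|\ip{Gv}u-\ip v{\widetilde Gu}|\le4\ep\|v\|\|u\|,\qquad|\ip{GNv}{Vu}|\lesssim\ep\|v\|\|u\|.
\]
\item[(b)] Let $G=F_1S\cdots SF_s$ be the string of a word, and let $u,v\in R_j\cap H_{3m}$. Put $u^{(i)}=\widetilde F_iS\cdots S\widetilde F_1u$. Then
\[
|\ip{GNv}{Vu}|\lesssim\ep\hat\tau(v)\sigma(u^{(s)})+\ep^{3/2}\|v\|\sum_{i<s}\sigma(u^{(i)})+s\ep^2\|v\|\|u\|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Move the symbols across the inner product one at a time. Only $S$ produces an error, namely $-\Gamma(v',u')$, where $v'$ and $u'$ are the vectors to which this $S$ is applied on the two sides. By Lemma \ref{basic}(b), $\sum\sigma(v')^2\le4\|v\|^2$ and $\sum\sigma(u')^2\le4\|u\|^2$. Lemma \ref{basic}(a) gives the first bound. The second follows, since $\ip{Nv}{\widetilde GVu}=\Gamma(v,\widetilde Gu)$.

(b) Move the $s$ links and the $s-1$ symbols $S$ between them across the inner product, replacing $F_i$ by $\widetilde F_i$. At each stage, let $G_0$ be the part of $G$ to the right of the factor being moved.

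The error for $F_i$ has the form $\ip{G_0Nv}{V(F_i^*-\widetilde F_i)u'}$ with $\|u'\|\le\|u\|$. By the two bounds in (a), it is $O(\ep^2\|v\|\|u\|)$.

The error for the $S$ following $F_i$ is $-\Gamma(G_0Nv,Vu^{(i)})$. Let $b=j+m$ and $0\le p<m$. The isometry $\delta_j^p\delta_{j+1}^{m-1-p}$ commutes with $S$ and $G_0$. It sends $Vu^{(i)}$ to $(u^{(i)})_b$ and $Nv$ to $Q_bv_{j+p}-(Sv)_b$. Averaging over $p$ and using Lemma \ref{basic}(a),(d), we obtain
\[
|\Gamma(G_0Nv,Vu^{(i)})|=|\Gamma(G_0\bar Nv,(u^{(i)})_b)|\le4\ep^{3/2}\|v\|\sigma(u^{(i)}).
\]

What remains is $\ip{Nv}{Vu^{(s)}}=\Gamma(v,u^{(s)})$, which is bounded by Corollary \ref{better}.
\end{proof}

\section{The approximating sequence}

Put $\R_j=Q_jH_{2m}$ for $1\le j\le m$, and let $\R$ be the external direct sum of these spaces. Put $Q^\perp=1-Q_{6m}$. In this section, for $v\in R_j$ with $j\le m+1$, we write $\bar v$ for the average of $v_a$ over $m+2\le a\le2m+1$. Note that $\|Q^\perp\bar v\|\le\|Q^\perp v\|=\tau(v)$.

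\begin{lemma}\label{gram}
For $j\le m+1$ and $u,v\in R_j\cap H_{3m}$,
\begin{equation}\label{g1}
\ip{Sv}{Su}+\ip{Q^\perp\bar v}{\bar u}=\ip{Sv}u+O(\ep\hat\tau(v)\sigma(u)).
\end{equation}
For $j<m$, $v\in\R_j$ and $u\in\R_{j+1}$,
\begin{equation}\label{g2}
\ip{Nv}{Su}+\ip{Q^\perp(v-\bar v)}{\bar u}=\ip{Nv}u+O(\ep\hat\tau(v)\sigma(u)).
\end{equation}
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to $O(\ep\hat\tau(v)\sigma(u))$. Then
\begin{align*}
\ip{Q^\perp\bar v}{\bar u}&\approx\ip{Q^\perp v}{u_{j+1}}=\ip v{Su}-\ip{SWv}{Vu}\\
&\approx\ip v{Su}-\ip{Wv}{VSu}=\ip v{S(u-Su)}\\
&\approx\ip{Sv}{u-Su}.
\end{align*}
The first line uses Lemma \ref{avg}(iii) for $Q^\perp v_a$ and $Q^\perp u_a$. The second uses Lemma \ref{basic}(a),(c). The third uses Corollary \ref{better} and $\sigma(Su)\lesssim\sigma(u)$. This proves \eqref{g1}.

In the setting of \eqref{g2}, we have $\ip{Q^\perp v}{\bar u}=\ip{Wv}u-\ip{SWv}u$. Applying \eqref{g1} to $Vv$ and $u$ gives $\ip{Q^\perp\bar v}{\bar u}\approx\ip{VSv}{u-Su}$. Hence the left side of \eqref{g2} is $\approx\ip{Nv}u+\Gamma(Wv,u)\approx\ip{Nv}u$.
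\end{proof}

\begin{proposition}\label{model}
There are a Hilbert space $K$, a unit vector $\zeta\in K$ and an isometry
\[
U:\R\to K\otimes\C^2,\qquad Uv=U_0v\otimes e_0+U_1v\otimes e_1,
\]
with the following properties. The operator $S'=U_0^*U_0$ preserves each $\R_j$, and $N'=U_0^*U_1$ maps $\R_j$ into $\R_{j+1}$, where $\R_{m+1}=0$. We have $\|U_0^*\zeta-\eta\|\lesssim\ep$. For $v\in\R_j$,
\begin{align}
|\ip{(S-S')v}u|+|\ip{(S-S')u}v|&\lesssim\ep\hat\tau(v)\hat\sigma(u)&&(u\in\R_j),\label{m1}\\
|\ip{(N-N')v}u|&\lesssim\ep\hat\tau(v)\hat\sigma(u)&&(u\in\R_{j+1}).\label{m2}
\end{align}
\end{proposition}

\begin{proof}
Let $K_1,\dots,K_{m+1}$ be copies of $H\oplus H$, and let $K$ be their direct sum. For $v\in\R_j$ put
\[
U_0v=\kappa\big(Sv\oplus\lambda Q^\perp\bar v\big)\in K_j,\qquad
U_1v=\kappa\big(Nv\oplus\lambda Q^\perp(v-\bar v)\big)\in K_{j+1},
\]
where $\kappa,\lambda\in(0,1]$ will be chosen. By Corollary \ref{better} and Lemma \ref{basic}(d),
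\[
\|Sv\|^2+\|Nv\|^2=\|Wv\|^2-2\re\Gamma(v,Sv)=\|v\|^2-\tau(v)^2+O(\ep\hat\tau(v)^2).
\]
By Lemma \ref{avg}(i),
\[
\|Q^\perp\bar v\|^2+\|Q^\perp(v-\bar v)\|^2=\tau(v)^2+\ep\|Q^\perp(v-Vv)\|^2\le(1+4\ep)\tau(v)^2 .
\]
We can therefore choose $\lambda=1-O(\ep)$ and $\kappa=1-O(\ep^2)$ so that $U$ is contractive on each $\R_j$. The images of the $\R_j$ are orthogonal, so $U$ is a contraction. To make it an isometry, add a summand $\R$ to $K$ and give $U_1$ the component $(1-U^*U)^{1/2}$ there. This does not change $S'$ or $N'$.

The factors $\lambda$ and $\kappa$ change the left sides of \eqref{g1} and \eqref{g2} by $O(\ep\tau(v)\tau(u)+\ep^2\|v\|\|u\|)$. This gives \eqref{m2} and the bound for the first term of \eqref{m1}. The bound for the second term follows from Corollary \ref{better}, because $S'$ is selfadjoint.

Finally, let $\zeta=\eta\oplus Q^\perp\xi\in K_1$. It is a unit vector, since $\|Q_{6m}\xi\|=\|\eta\|$. For $u\in\R_1$,
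\[
\ip{Su}\eta+\ip{\bar u}{Q^\perp\xi}=\ip u\eta-\Gamma(u,\eta).
\]
Hence $\|U_0^*\zeta-\eta\|\lesssim\ep$.
\end{proof}

Let $x=\bigoplus_jx_j|_{\R_j}$ and $y=UxU^*$. From now on, $(y_i)$ is the standard sequence of $(K,y,\zeta)$. Put
\[
W'=(U_0^*\otimes1)U:\R\to\R\otimes\C^2,\qquad W'v=(S'v,N'v).
\]
For a balanced string $G$, let $G'$ be the operator on $\R$ obtained by replacing $f,S,W,W^*$ by the contractions $f(x),S',W',W'^*$. Inside $d$ pairs of brackets, these act on each of the $2^d$ components of $\R\otimes(\C^2)^{\otimes d}$.

\begin{lemma}\label{moment}
If $G$ is the string of $w$, then $E[w(y)]=U_0G'U_0^*$. Consequently,
\[
\psi(w(y))=\ip{G'\eta}\eta+O(\ep).
\]
\end{lemma}

\begin{proof}
A block with the largest index is an interval, and by monotone independence it can be replaced by its expectation. Repeating this shows that $E[w(y)]$ is the nested expectation along the blocks of $w$.

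Since $f(0)=0$, we have $f(y)=Uf(x)U^*$. A coefficient $U_0G_l'U_0^*$ between two factors of a block contributes
\[
U^*(U_0G_l'U_0^*\otimes1)U=W'^*(G_l'\otimes1)W'.
\]
By induction, a block with link $F$ has expectation $U_0F'U_0^*$. Multiplying these expectations inserts $U_0^*U_0=S'$ between consecutive links.
\end{proof}

\section{Finite de Finetti theorem for monotone spreadability}

\subsection{Proof of Theorem \ref{main}}
Part a) is Lemma \ref{standard}, and $\|y_i\|\le\max_j\|x_j\|$ by construction. Let $w$ have length $L\le m$, and write its string as $G=X_\ell\cdots X_1$, where $\ell<2m$. By Proposition \ref{order} and Lemmas \ref{string} and \ref{moment}, it remains to show that
\begin{equation}\label{goal}
|\ip{G\eta-G'\eta}\eta|\lesssim\ep .
\end{equation}

\emph{Step 1: splitting the vectors.} Define $\bv_0=\eta$ and
\[
\bv_p=\begin{cases}
X_p\bv_{p-1}&\text{if $X_p$ is a function or $S$},\\
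(S\bv_{p-1},N\bv_{p-1})&\text{if }X_p=W,\\
W^*(V\bv^0+\bv^1)&\text{if $X_p=W^*$ and $\bv_{p-1}=(\bv^0,\bv^1)$}.
\end{cases}
\]
Inside $d$ pairs of brackets, $\bv_p$ has $2^d$ components. The component indexed by $\beta\in\{0,1\}^d$ lies in $\R_{1+|\beta|}$, because each of the $L-1$ symbols other than functions raises the largest index by at most $2$. Operations act componentwise. We extend $\sigma$ and $\tau$ to such families by $\ell^2$ sums, and our bilinear estimates remain valid by the Cauchy--Schwarz inequality.

Suppose that $X_p=W^*$ is matched with $X_q=W$, where $q=q(p)<p$. Let $G_p$ be the string between them, and let $s_p$ be its number of links. Then $\sum_ps_p\le L$. Since $VS+N=W$ and balanced strings commute with $V$, induction on the nesting gives
\begin{equation}\label{match}
\bv_{p-1}=(G_pS\bv_{q-1},\,G_pN\bv_{q-1}),\qquad\bv_p=W^*G_pW\bv_{q-1}.
\end{equation}
In particular, $\bv_\ell=G\eta$.

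\emph{Step 2: the losses have a bounded sum.} Put
\[
c_p=\begin{cases}0&\text{if $X_p$ is a function},\\
\hat\tau(\bv_{p-1})&\text{if }X_p=W,\\
\hat\sigma(\bv_{p-1})&\text{if $X_p=S$ or $W^*$}.\end{cases}
\]
We claim that
\begin{equation}\label{energy}
\|\bv_p\|^2+\tfrac18c_p^2\le\|\bv_{p-1}\|^2+O(\ep)\max_{l<p}\|\bv_l\|^2 .
\end{equation}
For a function this is clear, and for $S$ it follows from Lemma \ref{basic}(b). For $W$ it follows from the formula for $\|Sv\|^2+\|Nv\|^2$ in the proof of Proposition \ref{model}.

For $W^*$, put $u=V\bv^0+\bv^1$. Lemma \ref{basic}(b) gives $\|W^*u\|^2+\sigma(u)^2/4\le\|u\|^2$. The cross terms in $\|u\|^2$ and in $\sigma(u)^2=2\|u\|^2-2\re\ip{Su}u$ are made of
\[
\ip{\bv^1}{V\bv^0},\qquad\ip{S\bv^1}{V\bv^0},\qquad\ip{\bv^1}{VS\bv^0}.
\]
Each is $O(\ep\|\bv_{q-1}\|^2)$ by \eqref{match} and Lemma \ref{reverse}(a). This proves \eqref{energy}. Since $\ell\ep<2$, iterating it yields
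\begin{equation}\label{sum}
\max_p\|\bv_p\|\lesssim1,\qquad\sum_pc_p^2\lesssim1 .
\end{equation}

\emph{Step 3: a rough comparison.} Let $\br_p=\bv_p-X_p'\bv_{p-1}$, which is zero if $X_p$ is a function. Let $\bu$ have its components in the same spaces $\R_j$ as $\bv_p$. By \eqref{m1} and \eqref{m2},
\begin{equation}\label{r1}
|\ip{\br_p}\bu|\lesssim\ep c_p\hat\sigma(\bu)\qquad(X_p=S\text{ or }W).
\end{equation}
For $X_p=W^*$ we have
\[
\ip{\br_p}\bu=\ip{(S-S')\bv^0}\bu+\ip{\bv^1}{(N-N')\bu}+\ip{\bv^1}{VS\bu},
\]
and therefore
\begin{equation}\label{r2}
|\ip{\br_p}\bu|\lesssim\ep c_p\hat\tau(\bu)+|\ip{G_pN\bv_{q-1}}{VS\bu}|\qquad(X_p=W^*).
\end{equation}
Thus $\|\br_p\|\lesssim\ep c_p$ in the case \eqref{r1}. In the case \eqref{r2}, Lemma \ref{reverse}(b) gives $\|\br_p\|\lesssim\ep(c_p+c_q)+s_p\ep^{3/2}$. By \eqref{sum},
\begin{equation}\label{rough}
\max_p\|\bv_p-X'_p\cdots X'_1\eta\|\le\sum_p\|\br_p\|\lesssim\ep\sqrt\ell+L\ep^{3/2}\lesssim\sqrt\ep .
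\end{equation}

\emph{Step 4: using both ends of the word.} Apply Steps 1--3 to the reversed string $\widetilde G$, which is the string of $w^*$. Number its vectors backwards, so that $\bu_\ell=\eta$ and $\bu_{p-1}$ is obtained from $\bu_p$ by the rule for $\widetilde X_p$. The corresponding losses are $\tilde c_p=\hat\sigma(\bu_p)$ if $X_p=S$ or $W$, $\tilde c_p=\hat\tau(\bu_p)$ if $X_p=W^*$, and zero otherwise. Since $(\widetilde X_p)'=X_p'^*$, we get
\[
\|\bu_p\|\lesssim1,\qquad\sum_p\tilde c_p^2\lesssim1,\qquad
\|\bu_p-X_{p+1}'^*\cdots X_\ell'^*\eta\|\lesssim\sqrt\ep .
\]
Together with \eqref{rough}, this gives
\[
\ip{G\eta-G'\eta}\eta=\sum_p\ip{\br_p}{X_{p+1}'^*\cdots X_\ell'^*\eta}=\sum_p\ip{\br_p}{\bu_p}+O(\ep).
\]

Now use \eqref{r1} and \eqref{r2} with $\bu=\bu_p$. Estimate the last term of \eqref{r2} by Lemma \ref{reverse}(b) with $u=S\bu_p$. By \eqref{match} for $\widetilde G$, the vector $u^{(i)}$ of that lemma is the first half of the pair $\bu_l$, where $X_l$ is the symbol just to the right of the $i$th link of $G_p$. For the last link, $l=q$. So this term is
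\[
\lesssim\ep c_q\tilde c_q+\ep^{3/2}\sum_l\tilde c_l+s_p\ep^2,
\]
where $l$ runs over the symbols $S$ separating the links of $G_p$. Each such $l$, and each $q$, belongs to only one $p$. Summing over $p$, we obtain
\[
\sum_p|\ip{\br_p}{\bu_p}|\lesssim\ep\sum_pc_p\tilde c_p+\ep^{3/2}\sum_l\tilde c_l+L\ep^2
\lesssim\ep+\ep^{3/2}\sqrt\ell+L\ep^2\lesssim\ep .
\]
This proves \eqref{goal} and the theorem.\qed

\subsection{Infinite sequences and tail algebras}

\begin{proof}[Proof of Corollary \ref{infinite}]
The implication b)$\Rightarrow$a) is (L2).

Assume a). The proof of Theorem \ref{main}, applied to $(x_1,\dots,x_n)$, gives a standard sequence for each $n$, with $\nu=2$ and uniformly bounded $y$. Let $(K,y,\zeta)$ be the ultraproduct of the defining triples along a free ultrafilter. Each moment of a standard sequence is a fixed polynomial in the four matrix entries of $y$, evaluated in the vector state of $\zeta$. So the standard sequence of the ultraproduct has the same moments as $(x_i)$ for positive indices. By spreadability this holds for all indices in $I$, which proves b).

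Restriction to the cyclic subspace of $\zeta\otimes\Omega$ gives a normal surjection $\pi:\{y_i:i\in I\}''\to\A$, with $\pi(y_i)=x_i$ and $\pi(\M_k)=\A_k$. An element of $\A_{tail}$ has a lift of the same norm in every $\M_k$, and a weak cluster point of these lifts lies in $\M_{tail}$. Hence $\pi(\M_{tail})=\A_{tail}$.

Let $\beta$ be the normal shift of $\A$. For $a\in\M_k$, Lemma \ref{standard} gives $\pi(E[a])=\lim_l\beta^l(\pi(a))$ weakly. Therefore $E_k[\pi(a)]=\pi(E[a])$ is well defined, and $E_k$ inherits the stated properties from $E$.
\end{proof}

The next example has a free group factor in its tail algebra. For quantum exchangeable sequences, the fact that arbitrary tail algebras can occur is due to Dykema and K\"ostler \cite{DK}.

\begin{proof}[Proof of Proposition \ref{noext}]
Let $\mathcal L$ be the von Neumann algebra of the free group $\mathbb F_2$, acting on $\ell^2=\ell^2(\mathbb F_2)$ with trace vector $\omega$. It is generated by two positive invertible elements $a,b$ of norm at most $1/3$. Take $K=\C\zeta\oplus\ell^2$ and $\nu=3$. Let $y$ interchange $\zeta\otimes e_0$ and $\omega\otimes e_2$, act as $\left(\begin{smallmatrix}a&b\\b&0\end{smallmatrix}\right)$ on $\ell^2\otimes\operatorname{span}(e_0,e_1)$, and vanish on the orthogonal complement. Let $x_i=\pi(y_i)$ be the restriction of the standard sequence to the cyclic subspace $H$ of $\zeta\otimes\Omega$. It is monotonically spreadable by (L2).

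Put $\B=\C\oplus\mathcal L\subset B(K)$. The subspace $\ell^2\otimes\operatorname{span}(e_0,e_1)$ reduces $y$ and $\B$, so $E[p(y_i)]\in\B$ for $p\in\B\langle X\rangle_0$. By independence, $\M_{tail}\subset\B$. On the other hand,
\[
E[y_i]=0\oplus a,\qquad E[y_i^2]=1\oplus(a^2+b^2),\qquad\lim_rE[y_i^{2r}]=1\oplus0 .
\]
Hence $\M_{tail}=\B$. The map $\pi$ is faithful on $\B$, because $H$ contains $\zeta\otimes\Omega$ and $y_0(\zeta\otimes\Omega)$, and $\omega$ is separating. As in the preceding proof, $\A_{tail}=\pi(\M_{tail})$, so $\A_{tail}\cong\C\oplus\mathcal L$.

Let $\mathcal G$ be the closed span of the basic tensors with exactly one entry $e_2$ and only $e_0$ below it. The subspace $\C(\zeta\otimes\Omega)\oplus(\ell^2\otimes\mathcal G)$ is invariant under every $y_i$, so it contains $H$. Thus $\pi(1\oplus0)$ is the rank one projection onto the cyclic vector, and $\A=B(H)$. A projection of norm one from $B(H)$ onto $\A_{tail}$ would make $\mathcal L$ injective. The free group factor is not injective; see \cite{Co}.
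\end{proof}

\section{Finite de Finetti theorem for boolean spreadability}

In the boolean case the whole computation takes place in one fixed space, which removes the restriction on the length.

\begin{proof}[Proof of Theorem \ref{boolean}]
Let $k=\lfloor n/3\rfloor$. In this proof we put $\R=Q_kH_{2k-1}$, $x=x_k|_\R$ and $\eta=Q_k\xi$. For $k\le a\le2k-1$, define isometries $V_a:\R\to H$ by $V_av=v_a$. They satisfy $f(x_a)V_a=V_af(x)$ and $V_a^*\xi=\eta$. By the order principle, $Z=V_a^*V_c$ is the same for all $a<c$.

By spreadability, we may assume that the indices of $w$ lie in $[k,2k-1]$. We also assume that neighbouring indices are distinct. The boolean part of Lemma \ref{key} gives $\delta_1=\delta_j$ on $Q_jH_{n-1}$, so $V_a=\delta_1^{a-k}$ on $\R$. If a final segment $w'$ of $w$ begins with the index $a$, then lowering all its indices by $a-k$ shows that $w'\xi\in V_a\R$. We may therefore insert $V_aV_a^*$ in front of each factor, and we get
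\[
\phi(w(x))=\ip{f_1(x)Z_1f_2(x)\cdots Z_{L-1}f_L(x)\eta}\eta,\qquad Z_l\in\{Z,Z^*\}.
\]

Let $\bar V$ be the average of $V_k,\dots,V_{k+m-1}$, and let $Z'=\bar V^*\bar V$. Define isometries $U_i:\R\to H\oplus\bigoplus_{i\in\Z}\R$ with component $\bar V$ in $H$, component $(1-Z')^{1/2}$ in the $i$th copy of $\R$, and zero elsewhere. Put $y_i=U_ixU_i^*$. Let $\M$ consist of all bounded operators on this direct sum, let $\psi$ be the vector state of $\xi$, and let $E$ be the compression to $H$.

For $p\in B(H)\langle X\rangle_0$, the operator $p(y_i)$ is supported on $H$ and the $i$th copy of $\R$, and its compression does not depend on $i$. This proves a). Since $U_i^*U_j=Z'$ for $i\ne j$ and $U_i^*\xi=\eta$,
\[
\psi(w(y))=\ip{f_1(x)Z'f_2(x)\cdots Z'f_L(x)\eta}\eta .
\]

By Lemma \ref{avg}(iii), $|\ip{(Z_l-Z')v}u|\le\ep\sigma(v)\sigma(u)$. Each $Y\in\{Z,Z^*,Z'\}$ is a contraction applied after an average of at least two of the $V_a$. For instance, $Z=V_k^*(V_{k+1}+V_{k+2})/2$. Hence
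\[
\sigma(v)^2\le4(\|v\|^2-\|Yv\|^2).
\]
Replace the $Z_l$ by $Z'$ one at a time, from left to right. The $l$th error is at most $\ep\sigma(v^{(l)})\sigma(u^{(l)})$, where
\[
v^{(l)}=f_{l+1}(x)Z_{l+1}\cdots f_L(x)\eta,\qquad u^{(l)}=\bar f_l(x)Z'\cdots Z'\bar f_1(x)\eta .
\]
By telescoping, $\sum_l\sigma(v^{(l)})^2\le4$ and $\sum_l\sigma(u^{(l)})^2\le4$. The total error is at most $4\ep$, which proves b).
\end{proof}

\end{document}
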